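\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}
\numberwithin{equation}{section}

\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\hh}{hh}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Dper}{\mathsf{D}_{\mathrm{perf}}}
\newcommand{\iHom}{\underline{\mathrm{Hom}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
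\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{A Riemann-Roch Theorem for Functors with an Adjoint}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ and $B$ be smooth proper dg algebras. Consider a linear functor between their perfect derived categories which commutes with the shift and has an adjoint, together with an endomorphism of this functor. The functor need not come from a bimodule, and need not be exact. We attach to these data a map on Hochschild homology, prove a Riemann-Roch formula for it, and show that adjoint functors give adjoint maps for the Mukai pairing. We deduce a Riemann-Roch theorem for triangulated categories with Serre duality and no enhancement.
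\end{abstract}

\maketitle

\section{Introduction}

D. Shklyarov \cite{Sh} expressed the Euler form of a proper dg algebra through a pairing on Hochschild homology. F. Petit \cite{Pe} refined this by adding endomorphisms. Let $A$ be smooth and proper over a field $k$ of characteristic zero, and let $f$ and $g$ be endomorphisms of perfect modules $M$ over $A$ and $N$ over $A^\op$. His theorem reads
\begin{equation}\label{petit}
\hh_k(N\otimes_A M,g\otimes_A f)=\hh_{A^\op}(N,g)\cup\hh_A(M,f).
\end{equation}
Closely related Cardy formulas are proved in \cite{CW} and \cite{PV}.

Formula \eqref{petit} describes how the functor $N\otimes_A-$, with its endomorphism $g$, acts on Hochschild classes. Later versions allow bimodules, twisted endomorphisms and general bases \cite{Lu,Po,BN,HSS,CP}. They rest on the functoriality of traces, so the functor has to be given at the dg level. This is a real restriction, since there are exact functors which do not come from bimodules \cite{RVN,CO}. For such a functor the Hochschild complex provides no map. A partial substitute for smooth projective varieties is A. Rizzardo's construction of the cohomology sheaves of the missing kernel \cite{Ri}.

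In this paper we remove the bimodule, and we remove exactness as well. Call a $k$-linear functor $\Phi:\Dper(A)\to\Dper(B)$ \emph{admissible} if it commutes with the shift and has an adjoint. All exact functors are admissible. We write $\langle\,,\rangle$ for the Mukai pairing and prove the following.

\begin{mainthm}
Let $A$ and $B$ be smooth proper dg algebras over a perfect field. To every admissible functor $\Phi:\Dper(A)\to\Dper(B)$ and every endomorphism $g$ of $\Phi$ one can attach a linear map $(\Phi,g)_*:\HH_*(A)\to\HH_*(B)$ of degree zero, with the following properties.
\begin{enumerate}[(i)]
\item If $(\Phi,g)$ comes from a perfect bimodule $P$ with an endomorphism $g$, then $(\Phi,g)_*$ is the convolution with $\hh(P,g)$.
\item These maps are compatible with composition of functors.
\item For every $M\in\Dper(A)$ and every endomorphism $f$ of $M$,
\[
\hh_B\bigl(\Phi M,\;g_M\circ\Phi f\bigr)=(\Phi,g)_*\hh_A(M,f).
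\]
\item If $\Psi$ is right adjoint to $\Phi$ and $g'$ is the endomorphism of $\Psi$ corresponding to $g$, then for all $a\in\HH_*(A)$ and $b\in\HH_*(B)$,
\[
\langle(\Phi,g)_*a,b\rangle=\langle a,(\Psi,g')_*b\rangle .
\]
\end{enumerate}
\end{mainthm}

Formula \eqref{petit} is the case $B=k$. The theorem implies that any linear equivalence commuting with the shift induces an isometry of Hochschild homology preserving Hochschild classes. So the homology, the classes and the pairing depend neither on the enhancement nor on the distinguished triangles. Following work of A. C\u{a}ld\u{a}raru, the introduction of \cite{Pe} raises the possibility of a Riemann-Roch formula for general triangulated categories with Serre duality. Corollary \ref{serre} provides one which agrees with \eqref{petit} on dg algebras. Neither the adjoint nor the smoothness of $B$ can be dropped from the theorem (Remark \ref{sharp}).

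The main step is to construct the pairing from the category of coherent functors on $\Dper(A)$, without using the dg structure or the triangles (Theorem \ref{pairing}). We use the periodicity of this category, found by P. Freyd and A. Heller \cite{Fr,He}, and its relation with enhancements \cite{Ne,RSW,PP}. We also need A. Efimov's theorem of the heart \cite{Ef} and the truncation invariance of M. Land and G. Tamme \cite{LT1} for homotopy $K$-theory, both with coefficients in a smooth proper algebra. Section \ref{coef} proves these versions by adapting Efimov's method.

\section{Conventions}

The field $k$ is perfect. It is algebraically closed in Section \ref{coherent} and in Subsections \ref{spair} and \ref{sclass}. Complexes are cohomologically graded and tensor products are derived. The letters $A,B,R,R'$ denote smooth proper dg algebras.

A \emph{dg category} is a small idempotent complete stable $k$-linear $\infty$-category, and a \emph{dg functor} is a $k$-linear exact functor between such. Quotients are idempotent completed, and ``generate'' refers to thick subcategories. The dg category $\Perf(A)$ has homotopy category $\Dper(A)$.

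A functor commuting with the shift comes with an isomorphism $\Phi[1]\simeq[1]\Phi$. Its endomorphisms are required to respect this isomorphism, and its adjoints inherit one. The category $\Dper(A)$ has a Serre functor $S$. The formula $\Phi^L\simeq S^{-1}\Phi^RS$ shows that an admissible functor has both adjoints, and they are admissible. Exact functors have adjoints by the representability theorem \cite[Theorem 1.3]{BV}.

We write $\hh_A(M,f)\in\HH_0(A)$ for the Hochschild class, that is, the trace of $f$, and we set $\ch(M)=\hh_A(M,\id)$. The Mukai pairing is induced by $\RHom:\Perf(A)^\op\otimes\Perf(A)\to\Perf(k)$ and by the isomorphism $\HH_*(\cC^\op)\simeq\HH_*(\cC)$. Up to this isomorphism it is the pairing $\cup$ of \eqref{petit}. By \cite{Sh} it is nondegenerate, and convolution identifies $\HH_0(A^\op\otimes B)$ with the maps $\HH_*(A)\to\HH_*(B)$ of degree zero. Under this identification $\ch(P)$ is the map induced by $P\otimes_A-$.

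A \emph{localizing invariant} $E$ takes dg categories to spectra, takes localization sequences to cofibre sequences, and preserves filtered colimits. For a dg functor $f$ we write $E(f)$ for the cofibre of the induced map. For a commutative square $\bS$ we write $E(\bS)$ for the total cofibre. We let $NE(\cC)$ be the fibre of the map $E(\cC[t])\to E(\cC)$ given by $t=0$. By Bass's fundamental theorem, $E(\cC)[1]$ is a natural retract of $E(\cC[z^{\pm1}])$.

We denote nonconnective $K$-theory by $K$ and homotopy $K$-theory by $KH$. Both are lax symmetric monoidal and are unchanged by $\cC\mapsto\cC^\op$. We put
\[
K_R(\cC)=K(\Perf(R)\otimes\cC),\qquad H_R(\cC)=KH(\Perf(R)\otimes\cC).
\]

\section{$K$-theory with smooth proper coefficients}\label{coef}

\subsection{The level of a functor}

In this subsection we cut a dg functor into pieces which are closer to being equivalences. The constructions come from \cite{LT2,Ef}.

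\begin{defi}
A \emph{heart} of a dg category $\cD$ is the heart $\cH$ of a bounded t-structure (type t) or of a bounded weight structure (type w). A complex has \emph{level $\geq m$} if its cohomology lies in degrees $\geq m$ in type t, and in degrees $\leq-m$ in type w. A dg functor $f:\cD\to\cC$ has \emph{level $\geq m$} if its image generates $\cC$ and the cone of $\RHom(x,y)\to\RHom(fx,fy)$ has level $\geq m$ for all $x,y\in\cH$.
\end{defi}

Suppose that $m\geq1$ in type t, or $m\geq0$ in type w. Then the closure of $f(\cH)$ under extensions and summands is a heart of $\cC$ of the same type; see \cite[Theorem 1.3 and \S2]{BL} and \cite[Theorem 4.3.2]{Bo}. We always give $\cC$ this heart.

A \emph{bimodule} over $\cD$ is a continuous $k$-linear endofunctor $L$ of $\Ind\cD$. It has level $\geq m$ if $\RHom(x,Ly)$ does for all $x,y\in\cH$. Levels add under composition, since $L$ preserves colimits and the t-structure on $\Ind\cD$ generated by $\cH$ is compatible with filtered colimits.

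For an algebra $T$ in bimodules, let $\cD_T$ be the category of compact $T$-modules, and put $\tilde E(T)=E(\cD\to\cD_T)$. Every dg functor whose image generates is of the form $\cD\to\cD_T$. We write $\bT L$ for the tensor algebra and $1\oplus L$ for the trivial square-zero extension.

\begin{lemma}\label{glue}
Let $J$ be the free algebra on the pointed bimodule $\eta:1\to T$, and let $\Omega=1\times_T1$. Then $\tilde E(J)\simeq\tilde E(\Omega)[1]$, naturally in the localizing invariant $E$.
\end{lemma}

\begin{proof}
Let $\cG$ be the category of triples $(x,y,x\to Ty)$ with $x,y\in\cD$. By additivity, the functors $x\mapsto(x,x,\eta)$ and $y\mapsto(0,y,0)$ give $E(\cG)\simeq E(\cD)\oplus E(\cD)$. The complex of morphisms from $(x,x,\eta)$ to $(x',x',\eta)$ is $\RHom(x,\Omega x')$, so these objects generate a copy of $\cD_\Omega$.

The right orthogonal of $\cD_\Omega$ in $\Ind\cG$ consists of the triples for which $x\oplus y\to Ty$ is invertible. Such a triple is an object $y$ with a retraction of $\eta:y\to Ty$, that is, a $J$-module. Hence $\cG/\cD_\Omega\simeq\cD_J$, and $y\mapsto(0,y,0)$ becomes the free module functor. Cancel the two copies of $E(\cD)$ in the localization sequence.
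\end{proof}

Take $T=1\oplus L$, and then the special case $\cD=\Perf(k)$, $L=k$. With $\Lambda=k\oplus k[-1]$ we obtain
\begin{equation}\label{koszul}
\tilde E(\bT L)\simeq\tilde E(1\oplus L[-1])[1],\qquad NE(\cC)\simeq E(\cC\to\cC\otimes\Lambda)[1].
\end{equation}

\begin{lemma}\label{cut}
Let $f:\cD\to\cD_T$ have level $\geq m\geq1$.
\begin{enumerate}[(i)]
\item There are cofibre sequences, natural in $E$,
\[
\tilde E(J)\to E(f)\to E(u),\qquad E(v)\to\tilde E(J)\to\tilde E(\bT Q).
\]
Here $Q$ is a bimodule of level $\geq m$, and $u,v$ are dg functors of level $\geq2m-1$. In type w, $u$ has level $\geq2m+1$.
\item In type t, $E(f)$ has an exhaustive increasing filtration with graded pieces $E(g_i)[1]$, $i\geq0$, where each $g_i$ has level $\geq m+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $L=\cofib(\eta)$. The algebra $J$ is filtered by word length, with graded pieces $L^i$ and with $J_1=T$. Let $u$ be induced by the canonical map $J\to T$. This map is the identity on $J_1$, so its cofibre is $(J/J_1)[1]$, and $J/J_1$ has level $\geq2m$.

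The augmentation ideal of $\Omega$ is $L[-1]$. Let $Q$ be the reduced bar construction of $\Omega$, which is filtered with graded pieces $L^i$, $i\geq1$. Dividing the cobar-bar resolution of $\Omega$ by its decomposables gives a map of algebras $\Omega\to1\oplus Q[-1]$ with cofibre $(Q/L)[-1]$. Let $v$ be the induced functor. The two sequences now follow from Lemma \ref{glue} and \eqref{koszul}.

(ii) The functor $u$ again has level $\geq m$. Iterating, we get $\cD\to\cD^1\to\cD^2\to\cdots\to\cD_T$ with $\cD^1=\cD_J$. Since $1\to J$ factors through $J_1=T$, each transition map on morphism complexes factors through those of $\cD_T$. Hence $\colim\cD^i\simeq\cD_T$. Apply Lemma \ref{glue} to each step, noting that $L[-1]$ has level $\geq m+1$.
\end{proof}

\subsection{Infinite products}

The hypotheses on $R$ enter this section only through the next statement.

\begin{prop}\label{asympt}
For each $d\in\Z$ there is an $m$ such that $\pi_dK_R(f)=0$ for every $f$ of level $\geq m$, of either type.
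\end{prop}

\begin{proof}
Nonconnective $K$-theory commutes with products of stable $\infty$-categories \cite{KW}. So does $\Perf(R)\otimes-$, because $\Perf(R)$ is dualizable. Thus $K_R$ commutes with products.

Let $\cD_n$ be dg categories with hearts of the same type, and let $\cP=\prod\cD_n$. Let $\cP^-$ and $\cP^+$ consist of the sequences which are uniformly bounded above, respectively below. Put $\cP^b=\cP^-\cap\cP^+$. We claim that $K_R(\cP^b)\simeq K_R(\cP)$.

Let $\cQ$ be the category of families $X_{n,i}\in\cD_n$, $i\geq0$, with the following property: there is a $c$ such that, for each $n$, almost all $X_{n,i}$ lie in degrees $\leq c$. Let $\cQ^-$ consist of the families uniformly bounded above. Let $\cQ_0$ consist of those for which, for each $n$, almost all $X_{n,i}$ vanish. Every object of $\cQ$ is the sum of an object of $\cQ_0$ and an object of $\cQ^-$. Every map from $\cQ_0$ to $\cQ^-$ factors through $\cQ_0\cap\cQ^-$. Hence $\cQ/\cQ^-\simeq\cQ_0/(\cQ_0\cap\cQ^-)$, and summation over $i$ defines a dg functor $\cQ/\cQ^-\to\cP/\cP^-$.

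Composing it with $(X_n)\mapsto(X_n[2i])$ gives an endofunctor $\Sigma$ of $\cP/\cP^-$ with $\Sigma\simeq\id\oplus\Sigma[2]$. Therefore $K_R(\cP/\cP^-)=0$. In the same way $K_R(\cP/\cP^+)=0$. By truncation, every map from $\cP^+$ to $\cP^-$ in type t, and from $\cP^-$ to $\cP^+$ in type w, factors through $\cP^b$. Also $\cP^+$ and $\cP^-$ generate $\cP$. So $\cP^-/\cP^b\simeq\cP/\cP^+$, and the claim follows.

Suppose now that $f_n:\cD_n\to\cC_n$, $n\geq2$, has level $\geq n$ and that $\pi_dK_R(f_n)\neq0$. Let $\cD_\infty$ be the colimit over $N$ of the uniformly bounded products of the $\cD_n$ with $n\geq N$, and define $\cC_\infty$ likewise. These categories are generated by sequences of objects of the hearts. The functor $f_\infty:\cD_\infty\to\cC_\infty$ is fully faithful on such sequences, and essentially surjective on them up to summands. So it is an equivalence. But the claim gives
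\[
\pi_dK_R(f_\infty)=\prod\pi_dK_R(f_n)\Big/\bigoplus\pi_dK_R(f_n)\neq0,
\]
a contradiction.
\end{proof}

\subsection{Vanishing results}

\begin{prop}\label{estimate}
There is a constant $c=c(R)$ such that $\pi_dK_R(f)=0$ whenever $f$ has type t and level $\geq m\geq1$, and $d+m\geq c$.
\end{prop}

\begin{proof}
Write $E=K_R$. Let $V(m,d)$ be the assertion that $\pi_dE(f)=0$ for all $f$ of type t and level $\geq m$. By Proposition \ref{asympt}, it suffices to show that $V(m,d)$ is equivalent to $V(m+1,d-1)$. The latter implies the former by Lemma \ref{cut}(ii).

Assume $V(m,d)$. We prove $V(n,d-1)$ for $n\geq m+1$ by descending induction, starting from Proposition \ref{asympt}. Let $f$ have level $\geq n$. In Lemma \ref{cut}(i) the functors $u,v$ have level $\geq n+1$, so it is enough to show that $\pi_{d-1}\tilde E(\bT Q)=0$. The functor $w$ induced by $\bT Q\to1\oplus Q$ has level $\geq2n-1$. By \eqref{koszul} there is an exact sequence
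\[
\pi_dE(w)\to\pi_{d-1}\tilde E(\bT Q)\to\pi_{d-1}\tilde E(1\oplus Q)\simeq\pi_d\tilde E(\bT(Q[1])).
\]
Since $Q[1]$ has level $\geq m$, both ends vanish by $V(m,d)$.
\end{proof}

\begin{thm}\label{vanish}
\begin{enumerate}[(i)]
\item One has $K(R)\simeq KH(R)$ and $K(R)\simeq K(R\otimes\Lambda)$.
\item One has $H_R(f)=0$ in each of the following cases: $f$ has type t and level $\geq1$; $f$ has type w and level $\geq2$; $f$ is induced by a surjection of ordinary algebras with nilpotent kernel.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Let $\cD=\Perf(k[t_1,\dots,t_n,z_1^{\pm1},\dots,z_r^{\pm1}])$. The functor $\cD\to\cD\otimes\Lambda$ has type t and level $\geq1$. By \eqref{koszul} and Proposition \ref{estimate}, $\pi_dNK_R(\cD)=0$ for $d\geq c$, whatever $r$ is. Bass's theorem then gives $NK_R(k[t_1,\dots,t_n])=0$ in all degrees. This implies both assertions.

(ii) A tensor algebra is graded, so $\tilde H_R(\bT Q)=0$. Lemma \ref{cut}(i) therefore gives:
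\begin{equation}\label{double}
\text{if $\pi_dH_R$ vanishes in level $\geq2m-1$, it vanishes in level $\geq m$.}
\end{equation}

In type w, adjoining polynomial or Laurent variables preserves the level. Given $d$, Proposition \ref{asympt} and Bass's theorem show that $K_R(f[t_1,\dots,t_n])$ has no homotopy in degrees $\leq d$, for all $n$, once $f$ has large level. The same then holds for $H_R(f)$. By \eqref{double} it holds in level $\geq2$.

For a surjection $C\to C/I$ we may assume $I^2=0$. The induced functor has type w and level $\geq1$, so $u$ has level $\geq3$. Moreover $\Omega$ is the graded algebra $C\oplus I$. We conclude by Lemmas \ref{glue} and \ref{cut}(i).

In type t we follow the induction of \cite{Ef}. Put $E^0=K_R$ and $E^{i+1}=\cofib(NE^i\to E^i)$, where the map is evaluation at $t=1$. Homotopic functors become equal after the map $E^i\to E^{i+1}$. In particular this map is null on $NE^i$ and on $\tilde E^i(\bT Q)$. So $\colim E^i$ is homotopy invariant, and it equals $H_R$ because homotopization kills each $NE^i$.

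Let $f$ have level $\geq m$. So does $f\otimes\Lambda$. Hence \eqref{koszul} and Proposition \ref{estimate} give $\pi_dE^i(f)=0$ for $d+m\geq c+2i$, by induction on $i$. We claim that $\pi_dE^i(f)\to\pi_dE^{i+2^r-1}(f)$ is zero as soon as
\[
d+2^r(m-1)+1\geq c+2(i+2^r-1).
\]
We have just seen the case $r=0$. To pass from $r$ to $r+1$, follow a class through the sequences of Lemma \ref{cut}(i). Its image in the term of $u$ dies after $2^r-1$ steps, and the class then lifts to the term of $J$. After one more step it lifts to the term of $v$, where it dies after $2^r-1$ further steps. This proves the claim.

For $m\geq4$ the inequality holds for large $r$, so $H_R(f)=0$. Levels $3$ and $2$ follow from \eqref{double}, and level $1$ from Lemma \ref{cut}(ii).
\end{proof}

\section{Perfect modules and coherent functors}\label{coherent}

\subsection{A presentation of the category of perfect modules}

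Put $\cC=\Perf(A)$ and $\cT=\Dper(A)$. Let $\fmod\cT$ be the category of finitely presented linear functors from $\cT^\op$ to vector spaces. By \cite{Fr} it is abelian, and its projective objects, as well as its injective objects, are the functors $h_X=\Hom(-,X)$. We set
\[
\cW=D^b(\fmod\cT),\qquad \cZ=K^b(\cT)\subset\cW,\qquad s=\sigma[3],
\]
where $\sigma$ is the autoequivalence induced by $X\mapsto X[-1]$. These dg categories and functors depend only on the linear category $\cT$ and its shift.

We relate them to $\cC$ as in \cite{Ne,RSW,PP}. Let $\cY$ be the category of perfect modules over the truncation $\tau^{\leq0}\cC$. It has a heart of type w formed by the modules $\nu X=\tau^{\leq0}\RHom(-,X)$. We give $\Ind\cY$ the objectwise t-structure. The subscript $0$ refers to the case $A=k$. The category $\cY_0$ is symmetric monoidal, and it acts on $\cY$ by $\nu V\otimes\nu X=\nu(V\otimes X)$.

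The truncation $e=h_k$ of the unit is a commutative algebra in $\cY_0$. The triangle $\nu(X[-1])[1]\to\nu X\to h_X$ shows that $e\otimes\nu X\simeq h_X$. So the $e$-modules in $\Ind\cY$ form the derived category of all $\cT$-modules. This category contains $\cW$, and on it $\sigma=\nu(k[-1])\otimes-$. The object $e\otimes e$ has cohomology $e$ in degree $0$ and $\sigma e$ in degree $-2$. Multiplication thus gives a triangle of $e$-bimodules
\begin{equation}\label{beta}
e\otimes e\to e\xrightarrow{\ \beta\ }se .
\end{equation}

Write $F\in\fmod\cT$ as the cokernel of $h_Y\to h_Z$, and form a fibre sequence $X\to Y\to Z$ in $\cC$. Then $F$ is the total cofibre of $\nu X\to\nu Y\to\nu Z$. Hence the forgetful functor sends $\cW$ into $\cY$, and its composition with $\cY\to\cC$ is zero. Let $j:\cW\to\cZ$ be its composition with $e\otimes-:\cY\to\cZ$. We obtain a natural triangle and a formula
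\begin{equation}\label{jF}
j\to\id\xrightarrow{\ \beta\ }s,\qquad jF\simeq[h_X\to h_Y\to h_Z]\ \text{ in degrees }-2,-1,0.
\end{equation}
The transformation $\beta$ is a dg form of Heller's periodicity \cite{He}. All of this is natural for dg functors.

\begin{prop}\label{present}
The maps
\[
K(R\otimes A)\to H_R(\cC)\leftarrow H_R(\cW\to\cY)\to H_R(\cW\xrightarrow{j}\cZ)
\]
are equivalences.
\end{prop}

\begin{proof}
Let $\cA\subset\cY$ consist of the objects with bounded and finitely presented cohomology. The module $\RHom(-,X)$ is right orthogonal to $\cA$, and the cone of $\nu X\to\RHom(-,X)$ lies in $\Ind\cA$. Therefore $\cY/\cA\simeq\cC$. The functor $\cW\to\cA$ is t-exact and is the identity on hearts, so it has type t and level $\geq1$. The functor $\cY\to\cZ$ has type w and level $\geq2$. Apply Theorem \ref{vanish}.
\end{proof}

\subsection{Forgetting the dg structure}

The functor $j$ still depends on $\cC$, through $\beta$. We get rid of this dependence by allowing all possible periodicities at once.

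\begin{defi}
Consider the dg category of pairs $(F,\gamma:F\to sF)$ with $F\in\cW$. Let $\cE$ be its subcategory generated by the pairs with $F\in\fmod\cT$ and $\fib\gamma\in\cZ$. We put
\[
\Gamma_R(A)=\pi_0H_R\bigl(\cE\xrightarrow{\fib}\cZ\bigr).
\]
\end{defi}

An admissible functor $\Phi$ extends to a functor $\Phi_!:F\mapsto F\circ\Phi^L$ on finitely presented functors. It is exact, sends $h_X$ to $h_{\Phi X}$ and commutes with $\sigma$. So it acts on the arrow $\cE\to\cZ$ and induces a map $\Phi_!:\Gamma_R(A)\to\Gamma_R(B)$. These maps are compatible with composition and with dg functors in the variable $\Perf(R)$.

For $\lambda\in k^\times$ define $\iota_\lambda:\cW\to\cE$ by $\iota_\lambda F=(F,\lambda\beta_F)$. Since $\fib\circ\,\iota_1\simeq j$, Proposition \ref{present} gives a map
\[
\kappa:K_0(R\otimes A)\to\Gamma_R(A),
\]
natural for dg functors in both variables.

Let $a_\lambda$ be the automorphism of the arrow $\cE\to\cZ$ which multiplies $\gamma$ by $\lambda$ and is the identity on $\cZ$. Here $\fib(\lambda\gamma)$ is identified with $\fib\gamma$ through the identity of $F$. As $a_\lambda$ is the identity on $\cZ$, the endomorphism $a_\lambda-1$ of $H_R(\cE\to\cZ)$ factors canonically through a map
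\[
\delta_\lambda:H_R(\cE)[1]\to H_R(\cE\to\cZ).
\]
The composition of $\delta_\lambda$ with the boundary map is the endomorphism $a_\lambda-1$ of $H_R(\cE)[1]$.

\begin{prop}\label{generate}
The group $\Gamma_R(A)$ is generated by the images of $\kappa$ and of the maps $\delta_\lambda$.
\end{prop}

\begin{proof}
Let $\cE_\lambda$ be generated by $\iota_\lambda\cW$. Let $\cE'\subset\cE_\lambda$ be generated by the objects $\iota_\lambda h_X\simeq(h_X,0)$.

\emph{(i) The $\cE_\lambda$ generate $\cE$.} Let $(F,\gamma)$ be one of the generators of $\cE$. By \eqref{jF} and the injectivity of the $h_X$, we have $\Hom(F,jF[1])=0$. So $\gamma=\beta_F\circ u$ for an endomorphism $u$ of $F$. Decompose $F$ into generalized eigenspaces $F_\lambda$ of $u$. Since $u$ is invertible in $\cW/\cZ$, the summand $F_0$ has finite projective dimension. It is therefore projective, and contributes an object of $\cE'$. For $\lambda\neq0$, the filtration by the kernels of $(u-\lambda)^i$ shows that $(F_\lambda,\beta u)\in\cE_\lambda$.

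\emph{(ii) One has $\cE/\cE'\simeq\bigoplus_\lambda\cE_\lambda/\cE'$.} Let $\lambda\neq\mu$ and $F,G\in\cW$. By naturality of $\beta$, the complex $\RHom(\iota_\lambda F,\iota_\mu G)$ is the fibre of
\[
(\mu-\lambda)\beta_G:\RHom(F,G)\to\RHom(F,sG),
\]
which is $\RHom(F,jG)$. If $F,G\in\fmod\cT$, then $\RHom(F,js^nG)$ lies in degrees $\leq-3n$. So the ind-object $\colim\iota_\mu s^nG$, formed along $\beta$, is right orthogonal to $\cE_\lambda\supset\cE'$. It differs from $\iota_\mu G$ by an object of $\Ind\cE'$. Hence there are no nonzero maps from $\cE_\lambda$ to $\cE_\mu$ in $\cE/\cE'$.

\emph{(iii) The functor $\iota_\lambda$ induces $H_R(\cW)\simeq H_R(\cE_\lambda)$ and $H_R(\cZ)\simeq H_R(\cE')$.} Forgetting $\gamma$ gives a left inverse. Consider the dg functor
\[
(F,\gamma)\mapsto\bigl(F[t],\,(1-t)\gamma+t\lambda\beta_F\bigr).
\]
It takes values in pairs over $\cW[t]$, among which $\cE_\lambda[t]$ is a thick subcategory. It sends $\iota_\lambda F$ to a constant family. So it maps $\cE_\lambda$ to $\cE_\lambda[t]$ and $\cE'$ to $\cE'[t]$. It is a homotopy between the identity and the other composite.

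\emph{(iv) The map $\pi_*H_R(\cW)\to\pi_*H_R(\cW/\cZ)$ is surjective.} The category $\cZ$ is a filtered union of categories of perfect modules over finite-dimensional algebras. By Theorem \ref{vanish}, $\pi_*H_R(\cZ)$ is a sum of copies of $K_*(R)$ indexed by the indecomposable objects of $\cT$. As $A$ is proper, $\sigma$ permutes these with infinite orbits, so $1+\sigma$ is injective. By \eqref{jF}, the composite $\cZ\subset\cW\xrightarrow{j}\cZ$ induces $1-s=1+\sigma$. Thus $\pi_*H_R(\cZ)\to\pi_*H_R(\cW)$ is injective, as required.

By (ii) and (iii) we have an exact sequence
\[
K_0(R\otimes A)\xrightarrow{\kappa}\Gamma_R(A)\to\pi_{-1}H_R(\cE/\cE_1)\simeq\bigoplus_{\lambda\neq1}\pi_{-1}H_R(\cW/\cZ).
\]
For $w\in\pi_{-1}H_R(\cW)$, the class $\delta_\lambda\iota_1w$ has boundary $\iota_\lambda w-\iota_1w$. So it maps to the image of $w$ in the summand of index $\lambda$. We conclude by (iv).
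\end{proof}

\section{A pairing and the Riemann-Roch formula}

\subsection{A pairing on the groups $\Gamma_R(A)$}\label{spair}

We identify $\Perf(R)^\op$ with $\Perf(R^\op)$ by linear duality. The functor $\RHom_A$ gives a form
\[
\chi:K_0(R\otimes A)\times K_0(R'\otimes A)\to K_0(R^\op\otimes R').
\]
In this subsection we extend $\ch\circ\chi$ to the groups $\Gamma$, by a construction which does not use the dg structure.

For $F,G\in\cW$ consider the graded complex
\[
\Xi(F,G)=\bigoplus_{n\in\Z}\RHom(F,s^nG).
\]
Maps $\gamma:F\to sF$ and $\gamma':G\to sG$ define operators of weight one on it, namely $b_1x=s(x)\circ\gamma$ and $b_2x=s^n(\gamma')\circ x$. They commute by bifunctoriality, so $\Xi(F,G)$ is a complex of graded $k[b_1]\otimes k[b_2]$-modules. Moreover $\cofib b_1=\Xi(\fib\gamma,G)$ and $\fib b_2=\Xi(F,\fib\gamma')$.

We introduce two commutative squares of dg categories:
\[
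\bS:\ \vcenter{\xymatrix{\cS_{12}\ar[r]^{\fib b_2}\ar[d]_{\cofib b_1}&\cS_1\ar[d]^{\cofib b_1}\\ \cS_2\ar[r]_{\fib b_2}&\cS}}
\qquad\qquad
\bS':\ \vcenter{\xymatrix{\cN\ar[r]\ar[d]&\cW_0\ar[d]\\ \cW_0\ar[r]&\cY_0.}}
\]
The categories $\cS$ and $\cS_i$ consist of the graded complexes over $k$ and over $k[b_i]$ with finite-dimensional total cohomology. The category $\cS_{12}$ consists of the perfect graded complexes over $k[b_1,b_2]$ whose support meets the coordinate axes at most in the origin. The category $\cN$ is generated by the $e$-bimodules $\sigma^ne$. The arrows of $\bS'$ forget the left action (horizontally) or the right action (vertically).

The inner Hom $\iHom:\cY^\op\otimes\cY\to\cY_0$ is $\cY_0$-bilinear and sends $(\nu X,\nu Y)$ to $\nu\RHom(X,Y)$. Its composition with $\cY_0\to\Perf(k)$ is $\RHom$ in $\cC$. It defines a map of squares
\[
p:(\cW\to\cY)^\op\otimes(\cW\to\cY)\to\bS'.
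\]

\begin{lemma}\label{squares}
The functor $\Xi$ defines a map of squares
\[
\Xi:(\cE\to\cZ)^\op\otimes(\cE\to\cZ)\to\bS .
\]
Its restriction along $(\iota_1,e\otimes-):(\cW\to\cY)\to(\cE\to\cZ)$ in both variables factors as $r\circ p$, for a map of squares $r:\bS'\to\bS$.
\end{lemma}

\begin{proof}
For $e$-bimodules $V,L,L'$ put
\[
\Xi_V(L,L')=\bigoplus_n\RHom_{e\otimes e}(L,s^nL'\otimes_eV).
\]
Let $L$ and $L'$ run through the triangle \eqref{beta}. As above, this gives commuting operators $b_1,b_2$ on $\Xi_V(e,e)$. The cofibre $\Xi_V(e\otimes e,e)$ of $b_1$ involves only the left action on $V$. The fibre $\Xi_V(e,e\otimes e)$ of $b_2$ involves only the right action, and $\Xi_V(e\otimes e,e\otimes e)$ involves neither. This defines $r$. For $V=\iHom(F,G)$, adjunction gives
\[
\Xi_V(L,L')\simeq\Xi(L\otimes_eF,L'\otimes_eG),
\]
naturally in $L$ and $L'$. This gives the factorization.

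It remains to check the finiteness conditions, which can be done on generators. Take $V=e$. The cofibre of $b_1$ is $k$, placed in weight $0$, and the component of weight $n$ lies in degrees $\geq-3n$. So the negative weights vanish and $\Xi_e(e,e)=k[b_1]$. As $b_1\cdot1=\beta=b_2\cdot1$, this module is $k[b_1,b_2]/(b_1-b_2)$, which lies in $\cS_{12}$. The objects $\sigma^ne$ also generate $\cW_0$, and $r$ sends each $\nu(k[n])$ to a one-dimensional complex. So $r$ takes values in $\bS$.

Replacing $\iota_1$ by $\iota_\lambda$ only rescales $b_1$ or $b_2$. Since the $\iota_\lambda\cW$ generate $\cE$, the map $\Xi$ takes values in $\bS$ too.
\end{proof}

\begin{lemma}\label{cell}
Let $\cX$ be an entry of $\bS$ or of $\bS'$. Then $KH(\cX)$ is connective, and $K(R)\otimes_{K(k)}KH(\cX)\simeq H_R(\cX)$ for all $R$.
\end{lemma}

\begin{proof}
These properties hold for direct sums of copies of $\Perf(k)$, by Theorem \ref{vanish}(i). By Theorem \ref{vanish}(ii) they hold if $\cX$ has a bounded t-structure whose heart has finite length and whose simple objects have endomorphism ring $k$. This covers $\cS$, $\cS_i$, $\cN$ and $\cW_0$.

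The properties also pass from a subcategory and its quotient to the ambient category. Both $\cY_0$ and $\cS_{12}$ contain a subcategory of the above kind, formed by the objects with cohomology of finite length. The first quotient is $\Perf(k)$. The second is the derived category of coherent sheaves with finite support in $\mathbb{G}_m\subset\mathbb{P}^1$. Both are again of the above kind.
\end{proof}

So $KH(\bS)$ is connective, and its $\pi_0$ is the quotient of $K_0(\cS)$ by the images of the $K_0(\cS_i)$. The total Euler characteristic vanishes on these images. It thus defines a map of $K(k)$-modules $\rho:KH(\bS)\to\Z$. The Dennis trace is multiplicative, and $K(k)\to\HH(k)=k$ factors through $\Z$. We therefore get a map
\[
\rho:H_R(\bS)\simeq K(R)\otimes_{K(k)}KH(\bS)\to K(R)\otimes_{K(k)}\Z\to\HH(R).
\]

\begin{defi}
For $x\in\Gamma_R(A)$ and $y\in\Gamma_{R'}(A)$ we set
\[
(x,y)=\rho\,\Xi(x^\op\boxtimes y)\in\HH_0(R^\op\otimes R').
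\]
\end{defi}

\begin{thm}\label{pairing}
\begin{enumerate}[(i)]
\item One has $(\kappa x,\kappa y)=\ch\chi(x,y)$.
\item One has $(x,y)=0$ if $x$ or $y$ lies in the image of some $\delta_\lambda$.
\item If $\Phi$ is admissible with right adjoint $\Psi$, then $(\Phi_!x,y)=(x,\Psi_!y)$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) The functor $\cY_0\to\Perf(k)$ kills the other entries of $\bS'$, so it induces a map $\ell:KH(\bS')\to K(k)$. Lift $x,y$ to classes $\tilde x,\tilde y$ for the arrow $\cW\to\cY$, by Proposition \ref{present}. Put $z=p(\tilde x^\op\boxtimes\tilde y)$. Then $\chi(x,y)=\ell z$, while $(\kappa x,\kappa y)=\rho rz$ by Lemma \ref{squares}.

By Lemma \ref{cell}, it suffices to compare the two maps of $K(k)$-modules $\mathrm{rk}\circ\ell$ and $\rho r$ from $KH(\bS')$ to $\Z$. The source is connective, so they are determined by their effect on $\pi_0$. This group is generated by the objects $\nu(k[n])$, and both maps send $\nu(k[n])$ to $(-1)^n$.

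(ii) Let $a_\lambda$ act on $\bS$ by rescaling $b_2$. This action is the identity on the side $\cS_1\to\cS$. So, as before, it gives a map of $K(k)$-modules
\[
\delta_\lambda:KH(\cS_{12}\to\cS_2)[1]\to KH(\bS).
\]
The map $\Xi$ intertwines this action with the action of $a_\lambda$ on the second variable. Hence $\Xi(x^\op\boxtimes\delta_\lambda w)=\delta_\lambda\,\Xi(x^\op\boxtimes w)$. By Lemma \ref{cell} the source of $\delta_\lambda$ is $1$-connective, so $\rho\delta_\lambda=0$. By the same lemma, this remains true with coefficients in $R^\op\otimes R'$. For the first variable, rescale $b_1$.

(iii) The functors $\Phi_!$ and $\Psi_!$ are exact and adjoint on finitely presented functors, compatibly with $\sigma$. So there is an isomorphism of dg bifunctors $\Xi(\Phi_!F,G)\simeq\Xi(F,\Psi_!G)$, compatible with $s$ in each variable. It identifies the maps of squares $\Xi\circ(\Phi_!^\op\otimes\id)$ and $\Xi\circ(\id\otimes\Psi_!)$.
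\end{proof}

\subsection{The Hochschild class of a functor}\label{sclass}

\begin{prop}\label{class}
Every admissible functor $\Phi:\Dper(A)\to\Dper(B)$ has a canonical class $\ch(\Phi)$ in the image of $\ch:K_0(A^\op\otimes B)\to\HH_0(A^\op\otimes B)$. Let $\Phi_*:\HH_*(A)\to\HH_*(B)$ be the corresponding map.
\begin{enumerate}[(i)]
\item One has $\ch(P\otimes_A-)=\ch(P)$.
\item One has $(\Phi'\Phi)_*=\Phi'_*\Phi_*$ and $(\Phi_1\oplus\Phi_2)_*=\Phi_{1*}+\Phi_{2*}$.
\item If $\Psi$ is right adjoint to $\Phi$, then $\langle\Phi_*a,b\rangle=\langle a,\Psi_*b\rangle$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $I_R(A)$ be the group of those $x\in\Gamma_R(A)$ with $(x,y)=0$ and $(y,x)=0$ for all $R'$ and all $y\in\Gamma_{R'}(A)$. Let $\Delta_A\in K_0(A^\op\otimes A)$ be the class of the diagonal. The class $\ch\chi(x,y)$ depends only on $\ch x$ and $\ch y$, and $\chi(\Delta_A,x)=x$. So Proposition \ref{generate} and Theorem \ref{pairing}(i),(ii) show that $I_R(A)$ is generated by $\kappa(\ker\ch)$ and the images of the $\delta_\lambda$, and that
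\[
\Gamma_R(A)/I_R(A)\simeq\ch K_0(R\otimes A).
\]
Since $\Phi$ has both adjoints, Theorem \ref{pairing}(iii) gives $\Phi_!I_R(A)\subset I_R(B)$. We obtain maps
\[
\Phi_!:\ch K_0(R\otimes A)\to\ch K_0(R\otimes B),
\]
natural in $\Perf(R)$. We define $\ch(\Phi)=\Phi_!\ch(\Delta_A)$. Then (i) follows from the naturality of $\kappa$.

Every perfect $R\otimes A$-module is obtained from the diagonal by a dg functor $\Perf(A^\op)\to\Perf(R)$. By naturality, $\Phi_!$ is therefore the convolution with $\ch(\Phi)$. This proves the first formula of (ii). For the second, compose the admissible functor $(\Phi_1,\Phi_2):\Dper(A)\to\Dper(B\times B)$ with the two projections and with their sum.

Finally, write $\ch(\Phi)=\ch(P)$ for a perfect bimodule $P$, and put $P^\vee=\RHom_B(P,B)$. Theorem \ref{pairing} gives
\[
\ch(\Psi)=(\kappa\Delta_A,\Psi_!\kappa\Delta_B)=(\Phi_!\kappa\Delta_A,\kappa\Delta_B)=\ch(P^\vee).
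\]
Assertion (iii) follows by applying $\HH$ to the isomorphism of dg functors $\RHom_B(P\otimes_A-,-)\simeq\RHom_A(-,P^\vee\otimes_B-)$.
\end{proof}

To add endomorphisms we need the next lemma. In characteristic zero it is due to C. Brav, Y. Gao and Z. Wang \cite[Theorem 1.3]{BGW}, who use reduction modulo $p$.

\begin{lemma}\label{nil}
If $f$ is a nilpotent endomorphism of $M\in\Dper(R)$, then $\hh_R(M,f)=0$.
\end{lemma}

\begin{proof}
The pair $(M,f)$ is a perfect $R[t]$-module supported at $t=0$. The category of such modules is generated by $R[t]/t$ and is equivalent to $\Perf(R\otimes\Lambda)$. By Theorem \ref{vanish}(i), its Grothendieck group is generated by pairs $(M',0)$. Now $\hh_R(M,f)$ is the image of $t\in\HH_0(k[t])$ under the functor $M\otimes_{k[t]}-:\Perf(k[t])\to\Perf(R)$. So it is additive in the $R[t]$-module $M$, and hence zero.
\end{proof}

Let $g$ be an endomorphism of an admissible functor $\Phi$. Since endomorphism algebras in $\Dper(B)$ are finite-dimensional, $\Phi$ decomposes into generalized eigenspaces $\Phi_\lambda$, $\lambda\in k$. These are admissible, being summands of $\Phi$. If $\Phi_\lambda(A)=0$, then the right adjoint of $\Phi_\lambda$ vanishes, and so does $\Phi_\lambda$. Thus almost all $\Phi_\lambda$ are zero.

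\begin{defi}
The \emph{Hochschild class} of $(\Phi,g)$ is
\[
\hh(\Phi,g)=\sum_\lambda\lambda\ch(\Phi_\lambda)\in\HH_0(A^\op\otimes B).
\]
We denote by $(\Phi,g)_*$ the convolution with this class.
\end{defi}

\subsection{Riemann-Roch formula for admissible functors}

Let now $k$ be any perfect field. The category $\Dper(A\otimes\bar k)$ is the idempotent completion of $\Dper(A)\otimes\bar k$. So functors, endomorphisms and adjunctions extend to $\bar k$. By transport of structure, the class $\hh(\Phi\otimes\bar k,g)$ is invariant under the Galois group. It therefore lies in $\HH_0(A^\op\otimes B)$, and this defines $\hh(\Phi,g)$ and $(\Phi,g)_*$ over $k$. We can now prove the theorem of the introduction.

\begin{thm}\label{main}
Let $\Phi:\Dper(A)\to\Dper(B)$ be admissible, and let $g$ be an endomorphism of $\Phi$.
\begin{enumerate}[(i)]
\item If $(\Phi,g)$ comes from a bimodule $P$ with an endomorphism $g$, then $\hh(\Phi,g)=\hh_{A^\op\otimes B}(P,g)$.
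\item For a second pair $(\Phi',g')$ with source $\Dper(B)$, one has
\[
(\Phi'\Phi,\;g'_\Phi\circ\Phi'g)_*=(\Phi',g')_*\circ(\Phi,g)_*.
\]
\item For $M\in\Dper(A)$ and $f\in\Hom_A(M,M)$, one has
\[
\hh_B(\Phi M,g_M\circ\Phi f)=(\Phi,g)_*\hh_A(M,f).
\]
\item If $\Psi$ is right adjoint to $\Phi$ and $g'$ corresponds to $g$, then
\[
\langle(\Phi,g)_*a,b\rangle=\langle a,(\Psi,g')_*b\rangle .
\]
\end{enumerate}
\end{thm}

\begin{proof}
We may assume that $k$ is algebraically closed. By Lemma \ref{nil}, $\hh(P,g)=\sum\lambda\ch(P_\lambda)$, so (i) follows from Proposition \ref{class}(i).

In (ii), the endomorphisms $g'_\Phi$ and $\Phi'g$ commute. On the summand $\Phi'_\mu\Phi_\lambda$ their product has the single eigenvalue $\mu\lambda$. By Proposition \ref{class}(ii), both sides equal $\sum\mu\lambda\,\Phi'_{\mu*}\Phi_{\lambda*}$.

For (iii), regard $(M,f)$ as the functor $M\otimes-:\Dper(k)\to\Dper(A)$ with an endomorphism. Its composition with $\Phi$ is isomorphic to $\Phi M\otimes-$. Apply (i) and (ii).

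For (iv), note that $\Psi_\lambda$ is right adjoint to $\Phi_\lambda$, and apply Proposition \ref{class}(iii).
\end{proof}

\begin{cor}
A $k$-linear equivalence $\Dper(A)\simeq\Dper(B)$ commuting with the shift induces an isomorphism $\HH_*(A)\simeq\HH_*(B)$ which preserves the Mukai pairing and the Hochschild classes of all pairs.
\end{cor}

The adjunction formula lets us dispense with the dg algebra altogether. Admissible functors between Ext-finite triangulated categories with Serre functors are defined as before, and again have both adjoints.

\begin{cor}\label{serre}
Let $k$ be algebraically closed. Let $\cT$ be a small, idempotent complete, Ext-finite triangulated category with a Serre functor. There is a graded vector space $\HH_*(\cT)$, with a nondegenerate pairing and with classes $\hh(M,f)\in\HH_0(\cT)$, such that
\[
\langle\hh(N,g),\hh(M,f)\rangle=\sum_i(-1)^i\operatorname{Tr}\bigl(x\mapsto f[i]\circ x\circ g\ \big|\ \Hom(N,M[i])\bigr).
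\]
The spaces and classes are functorial for admissible functors, and adjoint functors induce adjoint maps. For $\cT=\Dper(A)$ one recovers $\HH_*(A)$, its Mukai pairing and its Hochschild classes.
\end{cor}

\begin{proof}
Let $\Phi:\Dper(A)\to\cT$ and $\Theta:\cT\to\Dper(B)$ run through all admissible functors, for all $A$ and $B$ up to equivalence. Define $\HH_*(\cT)$ as the image of the map
\[
\bigoplus_\Phi\HH_*(A)\to\prod_\Theta\HH_*(B)
\]
with components $(\Theta\Phi)_*$. Write $[\Phi,a]$ for the image of an element $a$ of the summand of index $\Phi$. Put
\[
\langle[\Phi,a],[\Psi,b]\rangle=\langle a,(\Phi^R\Psi)_*b\rangle=\langle(\Psi^L\Phi)_*a,b\rangle,
\]
where the second equality is Theorem \ref{main}(iv). The two expressions show that the pairing is well defined. It is nondegenerate, because every $\Theta$ is both a right and a left adjoint.

Functoriality and adjunction follow from the definitions. When $\cT=\Dper(A)$, the map defining $\HH_*(\cT)$ factors through $\HH_*(A)$. Taking $\Phi$ and $\Theta$ to be the identity shows that its image is $\HH_*(A)$.

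Finally put $\hh(M,f)=\sum\lambda\,[M_\lambda\otimes-,1]$. By Lemma \ref{nil} this agrees with the usual class when $\cT=\Dper(A)$. Both sides of the trace formula equal $\sum\mu\lambda\,\chi(N_\mu,M_\lambda)$.
\end{proof}

No finiteness of $\HH_*(\cT)$ is asserted in this generality.

\begin{rem}\label{sharp}
Let $A$ be the path algebra of the quiver $A_2$. The indecomposable objects of $\Dper(A)$ are the shifts of the terms of one triangle $X\to Y\to Z\to X[1]$. The arrows of this triangle and their shifts span the nonisomorphisms between them. We have $\ch X-\ch Y+\ch Z=0$.

\emph{The adjoint is needed.} The functor $M\mapsto\bigoplus_n(\Hom(Y[n],M)/\mathrm{rad})[n]$ to $\Dper(k)$ is linear and commutes with the shift. It sends $X,Y,Z$ to $0,k,0$. So no linear map can satisfy Theorem \ref{main}(iii) for it.

\emph{The smoothness of $B$ is needed}, although it is not needed for functors given by bimodules. We use the nonadditivity of traces observed by D. Ferrand \cite{Fe}. Let $B=k[x]/(x^2)$. The triangle $B\xrightarrow{x}B\to C\to B[1]$ defines an exact functor $\Phi:\Dper(A)\to\Dper(B)$, which has both adjoints since $B$ is proper. The endomorphism $(0,x,0)$ of this triangle defines an endomorphism $g$ of $\Phi$. The classes $\hh_B(\Phi M,g_M)$ for $M=X,Y,Z$ are $0,x,0$ in $\HH_0(B)=B$. Again no linear map can satisfy Theorem \ref{main}(iii).
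\end{rem}

\end{document}
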